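\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\eps{\varepsilon}
\def\D{\mathcal D}
\def\X{\mathcal X}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\def\w{\omega}
\def\dimB{\dim_{\mathrm B}}
\def\dimA{\dim_{\mathrm A}}

\begin{document}

\title{Large deviations for the inhomogeneity of self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fraser and Todd found the upper large deviations of the local Assouad dimension of a Bedford--McMullen carpet, and predicted Large Deviation Principles for more general carpets, for sponges and for generic self-affine sets. We prove a full Large Deviation Principle, for approximate cubes and all values of the scale parameter, on a class of sponges in $\R^d$ which includes the Lalley--Gatzouras and Bara\'nski carpets and their higher dimensional analogues. On Bara\'nski sponges we also find the upper deviations for Euclidean balls, where the rate can be different. We then show that, for balls, the general prediction is false. It fails for a Lalley--Gatzouras carpet, and for a Bedford--McMullen carpet with one rectangle displaced. It also fails in Falconer's generic setting, for an open set of translations and for all Bernoulli measures at once.
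\\ \\
\emph{Mathematics Subject Classification}: 28A80, 60F10 (primary); 37C45 (secondary).\\
\emph{Key words and phrases}: large deviations, Assouad spectrum, self-affine sponge, generic self-affine set.
\end{abstract}

\maketitle

\section{Introduction}

A self-affine set can be much harder to cover near some of its points than near others. The Assouad dimension records the worst case, but says nothing about how often it occurs. Fraser and Todd \cite{FT} proposed to measure this frequency by large deviations, and did so for Bedford--McMullen carpets. In this paper we ask how far their theory extends.

\subsection{Local Assouad dimension}
Write $N_r(E)$ for the least number of sets of diameter at most $r$ which cover $E$. For $\eps>0$ and $0<R<1$ put
\[
A^\eps(E,R)=\sup_{0<r\le R^{1+\eps}}\frac{\log N_r(E)}{\log (R/r)}.
\]
The \emph{$\eps$-local Assouad dimension} of a compact set $F\subset\R^d$ at $x\in F$ and scale $R$ is obtained in \cite{FT} by letting $E$ be a piece of $F$ of size $R$ around $x$. The standard choice gives
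\[
A_F^\eps(x,R)=A^\eps\big(B(x,R)\cap F,R\big).
\]
Our balls are open, so this is lower semicontinuous in $x$. On carpets and sponges one can use approximate squares or cubes instead.

We say that observables $A(\cdot,R)$ satisfy a \emph{Large Deviation Principle} (LDP) for a measure $\PP$, with lower semicontinuous rate function $I$, if for all Borel $G\subset\R$
\[
\inf_{\overline G}I\le\liminf_{R\to0}\frac{\log\PP(A(\cdot,R)\in G)}{\log R}\le\limsup_{R\to0}\frac{\log\PP(A(\cdot,R)\in G)}{\log R}\le\inf_{G^\circ}I .
\]
In that case the limit
\begin{equation}\label{tail}
\lim_{R\to0}\frac{\log\PP(A(\cdot,R)>\lambda)}{\log R}\in[0,\infty]
\end{equation}
exists for all but countably many $\lambda$.

\subsection{Large deviations}
The main theorem of \cite{FT} evaluates \eqref{tail} for approximate squares in an $m\times n$ Bedford--McMullen carpet, when $\PP$ is Bernoulli and $\eps<\log n/\log m-1$. Its authors expected LDPs for the carpets of \cite{Bar,FW,Fr,LG}, for sponges such as those of \cite{KP}, and for the generic self-affine sets of \cite{Fal}. We obtain the following answers.

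\begin{itemize}
\item For approximate cubes, the full LDP holds for every $\eps>0$ on Lalley--Gatzouras, Bara\'nski and more general sponges, in every dimension (Theorem \ref{LDP}). For Bedford--McMullen carpets we get both tails in closed form (Corollary \ref{explicit}).
\item For balls, we identify \eqref{tail} on all Bara\'nski sponges and on separated Lalley--Gatzouras carpets (Theorem \ref{balls}). It can be smaller than the rate found in \cite{FT}.
\item For balls, there is no LDP in general, even for generic self-affine sets (Theorem \ref{generic}). It also fails for strongly separated carpets in the classes of \cite{FW,Fr} (Theorem \ref{slid}), and for Lalley--Gatzouras carpets whose rectangles touch (Theorem \ref{touch}).
\end{itemize}

The closest work since \cite{FT} that we know of concerns the Assouad spectrum, which corresponds to the right endpoint of the domain of the rate function. It was computed for Bedford--McMullen carpets in \cite{FY}, for Bedford--McMullen sponges in \cite{Huo}, and for Lalley--Gatzouras carpets by Banaji, Fraser, Kolossv\'ary and Rutar \cite{BFKR}. We count cubes by the method of types, following Kolossv\'ary \cite{Kol} and \cite{BFKR}, but we need the count at every location, as a continuous function of a sample path. Our counterexamples use the local `slice times projection' structure familiar from \cite{Mac,BKR}. Oscillation between scales was used by Jurga \cite{Jur} to construct invariant sets with no box dimension.

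We write $X\lesssim Y$ for $X=O(Y)$, and $X\asymp Y$ if also $Y\lesssim X$. Constants never depend on locations or scales.

\section{Our class of sponges}

Let $\{T_i\}_{i\in\D}$ be a finite family of at least two distinct affine contractions, with attractor $F$. Let $\Sigma=\D^{\mathbb N}$ and let $\Pi:\Sigma\to F$ be the coding map. We write $T_w$ for the composition along a word $w$, and $\w|l$ for the first $l$ letters of $\w$. Throughout, $\mu$ is the Bernoulli measure given by a strictly positive probability vector $p$, and $\PP=\mu\circ\Pi^{-1}$.

Until Section \ref{fail} we suppose that $T_i=T_{i,1}\times\dots\times T_{i,d}$, where $T_{i,j}:[0,1]\to[0,1]$ is affine with slope $a_{i,j}\in(0,1)$. Let $a_{w,j}$ be the product of these slopes along $w$. For $J\subset\{1,\dots,d\}$ put $T_i^J=\prod_{j\in J}T_{i,j}$, and say that $i,i'$ are in the same \emph{$J$-class} if $T_i^J=T_{i'}^J$. There is just one $\varnothing$-class. We call $F$ a \emph{sponge} if, for each non-empty set of the form $J=\{j:a_{w,j}>R\}$, the sets $T_i^J((0,1)^J)$ belonging to different $J$-classes are disjoint. This is essentially the separation of principal projections condition of \cite{FK,Kol}; see also \cite{DS}.

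There are two main examples. For a \emph{Bara\'nski sponge} the disjointness holds for every singleton $J$, and hence for every $J$. This includes the carpets of \cite{Bar} and the sponges of \cite{KP}. For a \emph{Lalley--Gatzouras sponge} we have $a_{i,1}>\dots>a_{i,d}$ for all $i$, and the disjointness holds for the sets $J=\{1,\dots,j\}$.

\subsection{Approximate cubes}
Let $n_j(\w,R)$ be the least $n$ with $a_{\w|n,j}\le R$. The \emph{$R$-cube} of $\w$ and the corresponding observable are
\begin{gather*}
Q(\w,R)=\{\w'\in\Sigma: T_{\w'_l,j}=T_{\w_l,j}\text{ for all $j$ and all }l\le n_j(\w,R)\},\\
A^\eps_\Sigma(\w,R)=A^\eps(\Pi Q(\w,R),R).
\end{gather*}
The $R$-cubes partition $\Sigma$, and these partitions refine as $R$ decreases. For $r<R$ let $M(\w,R,r)$ be the number of $r$-cubes in $Q(\w,R)$.

\begin{lma}\label{cubes}
A ball of radius $2R$ meets $\Pi Q$ for only $O(1)$ of the $R$-cubes $Q$. Consequently $N_r(\Pi Q(\w,R))\asymp M(\w,R,r)$.
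\end{lma}

\begin{proof}
The set $\Pi Q(\w,R)$ lies in the box $\prod_jT_{\w|n_j,j}[0,1]$, whose sides are $\asymp R$. It suffices to show that the boxes of distinct cubes $Q(\w,R)$ and $Q(\w',R)$ have disjoint interiors. Let $l$ be least such that $\w_l$ and $\w'_l$ are in different $J$-classes for $J=\{j:a_{\w|l-1,j}>R\}$. The projections of the two boxes to the coordinates $J$ lie in $T^J_{\w|l-1}T^J_{\w_l}[0,1]^J$ and $T^J_{\w|l-1}T^J_{\w'_l}[0,1]^J$, which have disjoint interiors.
\end{proof}

\section{The key covering lemma}

Let $\X$ be the set of Lipschitz paths $\eta:[0,\infty)\to\R^\D$ such that $\eta(0)=0$ and $\dot\eta$ is almost everywhere a probability vector. It is convex, and it is compact and metrisable for locally uniform convergence. We write $\eta(V)$ for the increment of $\eta$ over an interval $V$. The \emph{path of $\w$ at scale $e^{-k}$} is
\[
\eta_k^\w(s)=\frac1k\int_0^{ks}\delta_{\w_{\lceil t\rceil}}\,dt ,
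\]
where the $\delta_i$ are the standard basis vectors. Every $\eta\in\X$ is a limit of such paths as $k\to\infty$: cut time into short intervals, and use the appropriate letter frequencies on each.

For a non-negative $v\in\R^\D$ let $|v|=\sum_iv_i$, let $\pi_Jv$ be the vector of sums of $v$ over the $J$-classes, and put
\[
\chi_j(v)=-\sum_iv_i\log a_{i,j},\qquad H_J(v)=-\sum_c(\pi_Jv)_c\log\frac{(\pi_Jv)_c}{|v|}.
\]
Let $\theta_j(\zeta,u)$ be the unique time $s$ with $\chi_j(\zeta(s))=u$. Given $\zeta\in\X$ and $u>0$, the times $0$, $\theta_j(\zeta,1)$ and $\theta_j(\zeta,1+u)$, for $1\le j\le d$, cut out at most $2d$ bounded intervals $V$. To each we attach the sets
\[
J_V=\{j:V\subset[0,\theta_j(\zeta,1)]\}\ \subset\ J'_V=\{j:V\subset[0,\theta_j(\zeta,1+u)]\}.
\]
Call $\zeta$ \emph{compatible} with $\eta$ if $\pi_{J_V}\zeta(V)=\pi_{J_V}\eta(V)$ for every $V$. Since $\chi_j(v)$ depends only on $\pi_Jv$ when $j\in J$, this forces $\theta_j(\zeta,1)=\theta_j(\eta,1)$. Define
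\begin{equation}\label{Psi}
\Psi(\eta,u)=\sup_{\zeta\text{ compatible with }\eta}\ \sum_V\Big(H_{J'_V}(\zeta(V))-H_{J_V}(\zeta(V))\Big).
\end{equation}
This is a finite dimensional optimisation, over the increments $\zeta(V)$. It depends on $\eta$ only through its restriction to $[0,\Theta]$, where $\Theta=1/\min_{i,j}\log(1/a_{i,j})$.

\begin{lma}\label{key}
Suppose that $k_n\to\infty$, $u_n\to u>0$ and $\eta^{\w^{(n)}}_{k_n}\to\eta$. Then
\[
\frac1{k_n}\log M\big(\w^{(n)},e^{-k_n},e^{-(1+u_n)k_n}\big)\to\Psi(\eta,u).
\]
\end{lma}

\begin{proof}
We drop the index $n$, and call the two scales $R$ and $r$.

For the upper bound, choose a sequence $\w'$ in each $r$-cube of $Q(\w,R)$. The integers $n_j(\w',R)$ and $n_j(\w',r)$ cut out at most $2d$ blocks $V$ of positions, with sets $J_V\subset J'_V$ defined as above. Record these integers and the vector $v_V$ of letter counts of $\w'$ in each block. There are $k^{O(1)}$ possible records. Given the record, the $r$-cube is determined by the $J'_V$-classes of the letters in each block, and their $J_V$-classes are prescribed by $\w$. By the entropy bound for multinomial coefficients, at most
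\[
\exp\sum_V\big(H_{J'_V}(v_V)-H_{J_V}(v_V)\big)
\]
cubes share a record. Take $\w'$ with the most common record. Pass to a subsequence which realises the upper limit, along which $\eta_k^{\w'}$ converges to some $\zeta$ and the order of the $2d$ integers is constant. After division by $k$, these integers converge to $\theta_j(\zeta,1)$ and $\theta_j(\zeta,1+u)$. Blocks of length $o(k)$ contribute $o(k)$, and the others converge after rescaling to the intervals of $\zeta$. So $\zeta$ is compatible with $\eta$, and the upper limit is at most the sum in \eqref{Psi}.

For the lower bound, fix a compatible $\zeta$. Since $n_j(\w,R)=k\theta_j(\zeta,1)+o(k)$, all but $o(k)$ of the positions $l\in kV$ satisfy $\{j:l\le n_j(\w,R)\}=J_V$. Among these, $\w$ uses each $J_V$-class $c$ at $k(\pi_{J_V}\zeta(V))_c+o(k)$ positions. Refill these positions in all possible ways with letters from $c$, using each $i\in c$ a fixed number $k\zeta(V)_i+o(k)$ of times. Do this for all $V$ and $c$, and leave the other letters alone. The resulting sequences $\w'$ lie in $Q(\w,R)$. By Stirling's formula they give $e^{kS+o(k)}$ different strings of $J_V'$-classes, where $S$ is the sum in \eqref{Psi}. Each $\theta_j(\zeta,1+u)$ is an endpoint of some $V$, so the letter counts give $n_j(\w',r)=k\theta_j(\zeta,1+u)+o(k)$, uniformly in $\w'$. Hence $Q(\w',r)$ determines the string outside a fixed set of $o(k)$ positions, and $M(\w,R,r)\ge e^{kS-o(k)}$.
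\end{proof}

\section{The limiting observable}

We can now replace the local Assouad dimension by the function
\[
\Phi_\eps(\eta)=\sup_{u\ge\eps}\frac{\Psi(\eta,u)}u .
\]

\begin{lma}\label{limit}
The function $\Phi_\eps$ is continuous on $\X$ and is at least $\dimB F$. Moreover
\[
\sup_{\w\in\Sigma}\big|A^\eps_\Sigma(\w,e^{-k})-\Phi_\eps(\eta_k^\w)\big|\to0\qquad(k\to\infty).
\]
\end{lma}

\begin{proof}
The set $\Pi Q(\w,e^{-k})$ contains some $T_wF$ with $|w|=O(k)$, and $T_w^{-1}$ is $e^{O(k)}$-Lipschitz. Thus, uniformly in $\w$ and $r$,
\begin{equation}\label{far}
\log N_r(\Pi Q(\w,e^{-k}))=\log N_r(F)+O(k).
\end{equation}
By Lemmas \ref{cubes} and \ref{key}, the upper and lower box dimensions are both within $O(1/u)$ of $\Psi(\eta,u)/(1+u)$. So they agree, as in \cite{Kol}, and $\Psi(\eta,u)/u=\dimB F+O(1/u)$.

Suppose that $\eta_k^\w\to\eta$ along a sequence of pairs $(\w,k)$ with $k\to\infty$. Consider the quotient defining $A^\eps_\Sigma(\w,e^{-k})$ at $r=e^{-(1+u)k}$. Since $u_n$ may vary in Lemma \ref{key}, this quotient converges uniformly on each interval $[\eps,U]$, and its limit $\Psi(\eta,u)/u$ is continuous in $u$. For $u\ge U$ it equals $\dimB F+O(1/U)+o(1)$, by \eqref{far}. Therefore $A^\eps_\Sigma(\w,e^{-k})\to\Phi_\eps(\eta)$.

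If $\eta_n\to\eta$, choose $k_n\ge n$ and $\w^{(n)}$ whose path is within $1/n$ of $\eta_n$ and whose observable is within $1/n$ of $\Phi_\eps(\eta_n)$. The last paragraph then gives $\Phi_\eps(\eta_n)\to\Phi_\eps(\eta)$. Uniform convergence follows from the compactness of $\X$.
\end{proof}

Two inequalities relate cubes to balls. By Lemma \ref{cubes}, uniformly in $x$ as $R\to0$,
\begin{equation}\label{up}
A_F^\eps(x,R)\le\sup\{A^\eps_\Sigma(\w',R):|\Pi\w'-x|<R\}+o(1).
\end{equation}
Conversely, if $R'\le R$ and $\Pi Q(\w',R')\subset B(x,R)$, then directly from the definition
\begin{equation}\label{down}
A^\eps_\Sigma(\w',R')\le\Big(1+\frac{\log(R/R')}{\eps\log(1/R')}\Big)A_F^\eps(x,R).
\end{equation}
In particular, $\sup_xA^\eps_F(x,R)\to\max\Phi_\eps$. This gives a variational formula for the upper Assouad spectrum of a sponge at $1/(1+\eps)$.

\section{Large deviations for sponges}

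Let $D(q\|p)=\sum_iq_i\log(q_i/p_i)$ and
\[
K(\eta)=\int_0^\Theta D(\dot\eta(s)\|p)\,ds .
\]
Mogulskii's theorem \cite[Section 5.1]{DZ} says that under $\mu$ the paths $\eta^\w_k$ satisfy an LDP in the uniform norm on $[0,\Theta]$, with speed $k$ and lower semicontinuous rate function $K$. Non-integer $k$ cause no difficulty, since rounding $k$ moves the path by $O(1/k)$. Let $\eta_p(s)=sp$ and $\lambda_0=\Phi_\eps(\eta_p)$.

\begin{thm}\label{LDP}
For every sponge, every Bernoulli measure $\mu$ and every $\eps>0$, the observables $A^\eps_\Sigma(\cdot,R)$ satisfy an LDP with rate function
\[
I_\eps(\lambda)=\min\{K(\eta):\eta\in\X,\ \Phi_\eps(\eta)=\lambda\},
\]
where $\min\varnothing=\infty$. This function is finite exactly on a compact interval and vanishes only at $\lambda_0$. On that interval it is strictly decreasing to the left of $\lambda_0$ and strictly increasing to the right.
\end{thm}

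\begin{proof}
Since $\Phi_\eps$ is continuous, the contraction principle gives the LDP for $\Phi_\eps(\eta_k^\w)$. It passes to $A^\eps_\Sigma$ because the difference tends to zero uniformly \cite[Theorems 4.2.1 and 4.2.13]{DZ}. As $K$ is bounded, $I_\eps$ is finite exactly on the interval $\Phi_\eps(\X)$. Also $K(\eta)=0$ only if $\eta=\eta_p$ on $[0,\Theta]$. Finally, let $\eta$ be a minimiser for $\lambda\ne\lambda_0$. Any value strictly between $\lambda_0$ and $\lambda$ is taken by $\Phi_\eps$ at $t\eta+(1-t)\eta_p$ for some $t\in(0,1)$. By convexity, $K$ is at most $tK(\eta)$ there.
\end{proof}

\subsection{Explicit rates}
Let $F$ be a Lalley--Gatzouras carpet, so $d=2$. Write $a_i=a_{i,1}$, $b_i=a_{i,2}$, $\pi=\pi_{\{1\}}$ and $h=H_{\{1,2\}}-H_{\{1\}}$. The $\{1\}$-classes $c$ are the columns, of widths $a_c$. Define $s$, $t$ and $\gamma$ by
\[
\sum_ca_c^s=1,\qquad\sum_ia_i^sb_i^t=1,\qquad\gamma=\min_i\frac{\log b_i}{\log a_i},
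\]
and let $W=[\theta_2(\eta,1),\theta_1(\eta,1)]$. We claim that
\begin{equation}\label{LGpsi}
\Psi(\eta,u)=su+\max_y\big(h(y)+t(u-\chi_2(y))\big),
\end{equation}
where $y\ge0$ is subject to one of the following conditions:
\begin{enumerate}
\item[(a)] $\pi y=\pi\eta(W')$ for an initial segment $W'$ of $W$, and $\chi_2(y)=u$;
\item[(b)] $\pi y=\pi\eta(W)$ and $\chi_2(y)\le u$.
\end{enumerate}
Indeed, let $y$ be the increment of $\zeta$ over the part of $W$ before $\theta_2(\zeta,1+u)$. The intervals before $\theta_1(\eta,1)$ contribute $h(y)$ to \eqref{Psi}. The later increments are not constrained by $\eta$. For these we use $H_{\{1\}}\le s\chi_1$ and $H_{\{1,2\}}\le s\chi_1+t\chi_2$, where equality holds for the weights $a_c^s$ and $a_i^sb_i^t$ respectively. Adding the contributions gives \eqref{LGpsi}. Letting $u\to\infty$ recovers $\dimB F=s+t$.

\begin{cor}\label{explicit}
\emph{(i)} For a Lalley--Gatzouras carpet, $0<\eps\le\gamma-1$ and $\lambda>\lambda_0$,
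\[
I_\eps(\lambda)=\eps\min\Big\{\frac{D(\pi q\|\pi p)}{\chi_2(q)}:q\text{ a probability vector with }s+\frac{h(q)}{\chi_2(q)}\ge\lambda\Big\}.
\]
\emph{(ii)} For an $m\times n$ Bedford--McMullen carpet with $C_c$ rectangles in column $c$, and any $\eps>0$, put
\[
\Lambda^*(x)=\sup_{\beta\in\R}\Big(\beta x-\log\sum_c(\pi p)_cC_c^\beta\Big),\qquad
x_\lambda=\Big(t+(\lambda-\dimB F)\max\Big\{1,\frac\eps{\gamma-1}\Big\}\Big)\log n .
\]
Then $\lambda_0$ is the least $\lambda\ge\dimB F$ with $x_\lambda\ge\sum_c(\pi p)_c\log C_c$, and
\[
I_\eps(\lambda)\log n=\begin{cases}\min\{\eps,\gamma-1\}\,\Lambda^*(x_\lambda),&\lambda>\lambda_0,\\
(\gamma-1)\,\Lambda^*(x_\lambda),&\dimB F\le\lambda<\lambda_0,\\
\infty,&\lambda<\dimB F.\end{cases}
\]
\end{cor}

The first line in (ii), with $\eps<\gamma-1$, is the formula of \cite{FT}.

\begin{proof}
By monotonicity, $I_\eps(\lambda)$ is the minimum of $K$ on $\{\Phi_\eps\ge\lambda\}$ if $\lambda>\lambda_0$, and on $\{\Phi_\eps\le\lambda\}$ if $\lambda<\lambda_0$.

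(i) Since $\chi_2\ge\gamma\chi_1$, we have $\chi_1(\eta(W))\ge1-1/\gamma$. So $\chi_2(y)\ge\gamma-1\ge\eps$ in case (b). As $\lambda>s+t$, it follows that $\Phi_\eps(\eta)\ge\lambda$ if and only if there are $W'$ and $y$ with $\pi y=\pi\eta(W')$, $\chi_2(y)\ge\eps$ and $h(y)\ge(\lambda-s)\chi_2(y)$. For $q=y/|y|$, Jensen's inequality then gives
\[
K(\eta)\ge|W'|\,D(\pi q\|\pi p)\ge\eps D(\pi q\|\pi p)/\chi_2(q).
\]
Conversely, given $q$, take $\dot\eta_i=p_i(\pi q)_c/(\pi p)_c$ for $i\in c$ on the interval of length $\eps/\chi_2(q)$ starting at $\theta_2(\eta_p,1)$, and $\dot\eta=p$ elsewhere. This interval lies in $W$ because $\eps/\gamma\le1-1/\gamma$, and equality holds above.

(ii) Here $|W|=(\gamma-1)/\log n$ and $\chi_2(y)=|y|\log n$. For given $\pi y$, the maximum of $h(y)$ is $\sum_c(\pi y)_c\log C_c$. Let $X(\eta)$ be the largest average of $\sum_c(\pi\dot\eta)_c\log C_c$ over an initial segment of $W$ of length at least $\min\{\eps,\gamma-1\}/\log n$. By \eqref{LGpsi}, $\Phi_\eps(\eta)$ is the least $\lambda\ge\dimB F$ with $x_\lambda\ge X(\eta)$. Now $\Lambda^*(x)$ is the least value of $D(q\|p)$ subject to $\sum_c(\pi q)_c\log C_c=x$. By Jensen's inequality, the cheapest way to have $X\ge x_\lambda$ is to use the minimising $q$ on the shortest permitted segment. The condition $X\le x_\lambda$ constrains the average over all of $W$, and is met most cheaply by using the minimising $q$ throughout $W$.
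\end{proof}

\subsection{A formulation with balls}
A ball also sees neighbouring cubes, whose codes may look quite different. Let $\mathcal N\subset\X^2$ be the compact set of limits of pairs $(\eta_k^\w,\eta_k^{\w'})$ along sequences with $k\to\infty$ and $|\Pi\w-\Pi\w'|\le e^{-k}$. Put
\[
I^*_\eps(\lambda)=\min\{K(\eta):(\eta,\zeta)\in\mathcal N,\ \Phi_\eps(\zeta)\ge\lambda\}.
\]

\begin{thm}\label{balls}
Let $F$ be a Bara\'nski sponge, or a Lalley--Gatzouras carpet whose closed rectangles $T_i[0,1]^2$ are disjoint. For every $\eps>0$ and every $\lambda$ at which the non-decreasing function $I^*_\eps$ is right continuous,
\[
\lim_{R\to0}\frac{\log\PP\big(A^\eps_F(\cdot,R)>\lambda\big)}{\log R}=I^*_\eps(\lambda).
\]
\end{thm}

\begin{proof}
Let $E$ be the compact set of paths $\eta$ allowed in the definition of $I^*_\eps(\lambda)$. By \eqref{up}, Lemma \ref{limit} and compactness, once $k$ is large the inequality $A_F^\eps(\Pi\w,e^{-k})>\lambda$ forces $\eta_k^\w$ into any given neighbourhood of $E$. By Mogulskii's theorem the lower limit is at least $I_\eps^*(\lambda)$. It remains to show that the upper limit is at most $K(\eta)$ whenever $(\eta,\zeta)\in\mathcal N$ and $\Phi_\eps(\zeta)>\lambda$.

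Suppose that $|\Pi\w-\Pi\w'|\le R$, and let $l_j\le\infty$ be the first $l$ with $T_{\w_l,j}\neq T_{\w'_l,j}$. There is a constant $C$ such that either $l_j>n_j(\w,R)-C$, or for some $e_j\in\{0,1\}$
\begin{equation}\label{carry}
\begin{aligned}
T_{\w_l,j}(e_j)&=T_{\w'_l,j}(1-e_j)&&\text{for }l=l_j,\\
T_{\w_l,j}(e_j)&=e_j&&\text{for }l_j<l\le n_j(\w,R)-C,\\
T_{\w'_l,j}(1-e_j)&=1-e_j&&\text{for }l_j<l\le n_j(\w',R)-C.
\end{aligned}
\end{equation}
Indeed, the two intervals of level $l_j$ have disjoint interiors, and we let $e_j$ and $1-e_j$ label the ends which face each other. A first failure of one of these relations, at position $l$, separates the $j$th coordinates by a fixed multiple of $a_{\w|l-1,j}$ or $a_{\w'|l-1,j}$. This exceeds $R$ if $C$ is large. The argument applies to each coordinate of a Bara\'nski sponge, and to the first coordinate of any Lalley--Gatzouras carpet. For the second coordinate of a carpet with disjoint rectangles, the first alternative always holds.

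Take a sequence of pairs $(\w,\w')$ which defines $(\eta,\zeta)$. Passing to a subsequence, we may assume that their joint paths, over the alphabet $\D^2$, converge to some $\xi$, and that $l_j/k\to\sigma_j\in[0,\infty]$. Call $j$ \emph{split} if $\sigma_j<\theta_j(\eta,1)$. For split $j$ we may also assume that $e_j$, the pair $(\w_{l_j},\w'_{l_j})$ and the order of the $l_j$ do not change along the sequence. Before time $\sigma_j$, the vector $\dot\xi$ is supported on pairs of letters with the same $j$th map. If $j$ is split, then after time $\sigma_j$ it is supported on pairs which obey the second relation in \eqref{carry} until time $\theta_j(\eta,1)$, and the third until time $\theta_j(\zeta,1)$.

For an \emph{arbitrary} large $k$ we now construct a random pair $(\w,\w')$. Choose the pairs $(\w_l,\w'_l)$ independently, with law $k\,\xi([\frac{l-1}k,\frac lk])$ for $l\le\Theta k$ and $p\otimes p$ afterwards. Then, for each value $\sigma$ of $\sigma_j$ with $j$ split, overwrite consecutive positions, starting at $\lfloor k\sigma\rfloor+1$. We write there, in their original order, the pairs found above at the distinct positions $l_j$ with $j$ split and $\sigma_j=\sigma$. At most $d$ positions are overwritten. Each inserted pair keeps its place relative to every other splitting position, and so still obeys the relations required by the other coordinates. Thus in coordinate $j$ the new sequences agree, or agree and then obey \eqref{carry}, up to positions $k\theta_j(\eta,1)-O(1)$ and $k\theta_j(\zeta,1)-O(1)$ respectively. The corresponding intervals therefore intersect.

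By the law of large numbers, the two paths converge in probability to $\eta$ and $\zeta$ on $[0,\Theta]$. So with probability tending to one, $|\Pi\w-\Pi\w'|\le e^{-k+o(k)}$ and $A^\eps_\Sigma(\w',e^{-k})=\Phi_\eps(\zeta)+o(1)$. Let $R=e^{-(1-\delta)k}$ with $\delta>0$ small, and let $\nu$ be the law of $\w$. By \eqref{down}, the event $G=\{\w:A^\eps_F(\Pi\w,R)>\lambda\}$ has $\nu(G)\to1$. By convexity,
\[
\nu(G)\log\frac1{\mu(G)}-\log2\le D(\nu\|\mu)\le kK(\eta)+O(1).
\]
Hence the upper limit is at most $K(\eta)/(1-\delta)$, and we let $\delta\to0$.
\end{proof}

\subsection{An example}
Take a $2\times3$ Bedford--McMullen carpet with two rectangles on the left, of total weight $\delta$, and one on the right. Let $\eps\le\gamma-1$. The identity $0.0111\ldots=0.1000\ldots$ in base two gives a pair $(\eta,\zeta)\in\mathcal N$ which follows $p$ outside $W$, and such that during $W$ the path $\eta$ stays in the right column and $\zeta$ stays in the left. Then $\Phi_\eps(\zeta)=\dimA F$, so for $\lambda<\dimA F$
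\[
I_\eps^*(\lambda)\le(\gamma-1)\frac{-\log(1-\delta)}{\log3},\qquad\text{whereas}\qquad\lim_{\lambda\uparrow\dimA F}I_\eps(\lambda)=\eps\,\frac{-\log\delta}{\log 3}.
\]
For small $\delta$, balls and approximate squares therefore have different rates.

\section{Failure of large deviations}\label{fail}

In each of the following examples, the limit \eqref{tail} for $A_F^\eps$ fails to exist for a whole interval of $\lambda$, so there is no LDP. Notation introduced in a subsection is local to it.

\subsection{Generic self-affine sets}\label{gensec}
In Falconer's setting \cite{Fal,Sol} one fixes invertible matrices $A_i$ of norm less than $1/2$, and considers $T_i(x)=A_ix+t_i$ for Lebesgue almost all $(t_i)$. Strong separation means that the sets $T_iF$ are disjoint.

\begin{thm}\label{generic}
Let $0<\eps_1<1/401$. There are invertible $3\times3$ matrices $A_0,\dots,A_{31}$, of norm at most $2/5$, with the following properties. Strong separation holds for an open set of translations of full measure. Whenever it holds and $e=t_1-t_0$ satisfies $|e_1|\le|e_2|\le|e_3|$, we have, for every $\eps\in[\eps_1,1/401)$:
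\begin{enumerate}
\item[(i)] along one sequence $R\to0$, $A^\eps_F(x,R)<1.4$ for all $x\in F$;
\item[(ii)] along another, $\PP(A^\eps_F(\cdot,R)>1.5)\ge R^{O(1)}$ for every Bernoulli measure.
\end{enumerate}
\end{thm}

The idea is that $T_0$ and $T_1$ generate a Cantor set in a plane parallel to $e$ and to the third axis. The set $F$ is hard to cover where some $A_w$ contracts this whole plane strongly. The direction $e$ can be matched equally well at all scales. The third axis does not depend on the translations, and we arrange that it can be matched efficiently only at some scales.

Put
\[
c=\tfrac25,\qquad s=\frac{\log2}{\log(5/2)}=0.7564\ldots,\qquad\kappa=\tfrac1{10},\qquad\tau=10^{-400},\qquad M=\lceil1/\eps_1\rceil .
\]
Let $n_i=3^{3^i}$. For $j\ge0$ let $z_j=2$ if $n_i\le j<n_{i+1}$ for some odd $i$, and $z_j=1$ otherwise. Put $z=\sum_{j\ge0}z_j\kappa^j$. We take $A_0=A_1=c\,\mathrm{diag}(1,1,-1)$ and $\ell_0=\ell_1=c$. The other thirty letters, called \emph{shears}, have matrices
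\[
A_i=\ell_i\begin{pmatrix}1&\beta&g\\0&\kappa&0\\0&0&\kappa\end{pmatrix},\qquad\beta\in\{\pm0.1,\pm0.3,\dots,\pm0.9\},\qquad
(g,\ell_i)=\begin{cases}(1,\tau)&\text{(fast)},\\(2,\tau^M)&\text{(slow)},\\(-\kappa z,\tau)&\text{(marker)}.\end{cases}
\]
If $w$ contains $m$ shears and $\ell_w$ is the product of its $\ell_i$, then
\[
A_w=\ell_w\begin{pmatrix}1&\beta_w&g_w\\0&\kappa^m&0\\0&0&\pm\kappa^m\end{pmatrix}.
\]
Appending a shear sends $(\beta_w,g_w)$ to $(\beta+\kappa\beta_w,g+\kappa g_w)$. Appending $0$ or $1$ changes the sign of $g_w$. Thus $|\beta_w|\le1$ and $|g_w|\le20/9$. The linear forms $\varphi_w=(1,\beta_w,g_w)$ satisfy $\varphi_wA_v=\ell_v\varphi_{wv}$.

List the $g$-values of the shears in $w$ from right to left, as $g^{(0)},\dots,g^{(m-1)}$. The \emph{depth} of $w$ is the length of the longest common prefix of this list and $(-\kappa z,z_0,z_1,\dots)$.

\begin{lma}\label{depth}
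If $w$ contains a shear and has depth $h$, then $|g_w|\ge\kappa^h/2$.
\end{lma}

\begin{proof}
We have $|g_w|=G_0$, where $G_m=0$ and $G_j=|g^{(j)}\pm\kappa G_{j+1}|$ for suitable signs. According as the corresponding shear is a marker, fast or slow, $G_j$ lies in $[0,\frac49]$, $[\frac79,\frac{11}9]$ or $[\frac{16}9,\frac{20}9]$. This settles the case $h=0$. Otherwise let $Z_j=\sum_{i\ge0}z_{j+i}\kappa^i\in z_j+[\frac19,\frac29]$. Since all $Z_j$ and $G_j$ are non-negative,
\[
G_0\ge\kappa|Z_0-G_1|\ge\kappa^2|Z_1-G_2|\ge\dots\ge\kappa^h|Z_{h-1}-G_h|.
\]
Either $h=m$ or $g^{(h)}\neq z_{h-1}$, so the last factor is at least $5/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal S_\rho$ be the set of minimal words $v$ with $\ell_v\le\rho$. For these, $T_vF$ lies within $O(\rho)$ of $T_v(0)$.

\emph{Separation.} Strong separation is an open condition. For full measure we use the transversality argument of \cite{Fal,Sol}, with the translations in a bounded set. Since $\sum\ell_i<1$, we have $|\mathcal S_\rho|\lesssim1/\rho$. If separation fails, then $|T_v(0)-T_{v'}(0)|\lesssim\rho$ for some $v,v'\in\mathcal S_\rho$ with first letters $i\ne i'$. This difference is $t_i-t_{i'}+\sum_jE_jt_j$, where $\sum_j\|E_j\|\le2c/(1-c)=4/3$. So the coefficient of $t_i$ or of $t_{i'}$ has an inverse of norm at most $3$, and each pair $v,v'$ accounts for measure $O(\rho^3)$. The total is $O(\rho)$, which tends to zero.

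\emph{Proof of} (i). Let $n=n_i$ with $i$ odd and large, and $R=\tau^{n^2}$. Fix $x\in F$ and $r\le R^{1+\eps}$. By separation there is $\Delta\in(0,1]$ such that two points whose codes have longest common prefix $w$, containing $m$ shears, are at least $\Delta\ell_w\kappa^m$ apart. Let $w$ be the shortest prefix of the code of $x$ with $\Delta\ell_w\kappa^m<R$. Then $B(x,R)\cap F\subset T_wF$ and $\ell_w\kappa^m\asymp R$. Moreover $m\le n^2+1$, and at most $n^2/M+1$ letters of $w$ are slow.

Put $\rho=r/R$ and $\sigma=\max\{\rho,\kappa^m\}$. For $v\in\mathcal S_\rho$, the set $T_{wv}F$ lies in a box with sides $O(r\kappa^{-m})$, $O(r)$ and $O(r)$. Its intersection with $B(x,R)$ can therefore be covered by $O(1/\sigma)$ sets of diameter $r$. If this intersection is non-empty, then $\varphi_w(T_v(0))$ lies in a fixed interval of length $O(\sigma)$. We count the words $v$ with this last property.

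The \emph{pattern} of $v$ is obtained by replacing each $0$ and $1$ by a star. Since $c^{0.01}+30\tau^{0.01}<1$, there are $O(\rho^{-0.01})$ patterns. Fix one. It has $q\le\log\rho/\log\tau+1$ shears, and
\begin{equation}\label{sum}
\varphi_w(T_v(0))=\text{const}+\sum_{l\text{ a star}}v_l\,\ell_{v|l-1}\,\varphi_{w(v|l-1)}(e),
\end{equation}
where the constant and the coefficients depend only on $w$ and the pattern. The shears divide the stars into runs, possibly empty, numbered $0,\dots,q$. Along run $j$ the depth of $w(v|l-1)$ has a constant value $h_j$. The factor $\varphi_{w(v|l-1)}(e)$ alternates between two values $e_1+\beta e_2\pm ge_3$, both of modulus at most $5|e_3|$. Let $P_j$ be the larger modulus, and choose a parity of $l$ which attains it.

Put $b_j=3h_j+5$. Call a star $l$ \emph{coarse} if $\ell_{v|l}\ge\sigma$. Call a star $l$ in run $j$ \emph{rigid} if it has the chosen parity and $l,\dots,l+b_j-1$ are all coarse stars. If there is a rigid star then $\sigma<1$, so $m\ge1$, and Lemma \ref{depth} gives $P_j\ge\kappa^{h_j}|e_3|/2$. Suppose that two words with our pattern differ only at rigid stars, the first being $l$, in run $j$. Their values in \eqref{sum} differ by at least
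\[
\ell_{v|l-1}\Big(P_j-\frac{c^2}{1-c^2}P_j-\frac{5|e_3|c^{b_j}}{1-c}\Big)\ \ge\ 0.3\,\ell_{v|l-1}\kappa^{h_j}|e_3|\ \ge\ \ell_{v|l-1}c^{b_j}|e_3|\ \ge\ \sigma|e_3|,
\]
where we used $c^3<\kappa$. So each choice of the non-rigid digits leaves $O(1)$ choices for the rigid ones.

If there are $N$ coarse stars and $N'$ other stars, then $2^N\le\sigma^{-s}$ and $2^{N'}\lesssim(\sigma/\rho)^s$. At least $(N-\sum_jb_j)/2$ stars are rigid. Our pattern therefore contributes
\begin{equation}\label{count}
O\big(\sigma^{s/2}\rho^{-s}\,2^{\sum_jb_j/2}\big)
\end{equation}
words.

To bound $\sum h_j$, consider the block formed by the last $h_j$ shears of $wv$ before run $j$. A non-empty block ends with a marker and contains no other marker, so the blocks are disjoint. Any block which meets $w$ contains the last shear of $w$, so at most one does. Suppose that it has $h_*$ letters in $w$. If $q\ge n^2$, then $h_*\le m\le q+1$. Otherwise the block has length at most $m+q\le n^3$. Since $z_j=2$ for $n\le j<n^3$, all but $n+1$ of its letters are then slow, and $h_*\le n^2/M+n+2$. In both cases $\sum h_j\le2q+n^2/M+n+2$. Also $n^2/M\le\eps n^2\le\log\rho/\log\tau$. Hence for large $n$
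\[
\frac12\sum_jb_j\le6q+\frac{2n^2}M\le8\,\frac{\log\rho}{\log\tau}+6,
\]
and the last factor in \eqref{count} is $O(\rho^{-0.01})$. As $\sigma\ge\rho$, we conclude that
\[
N_r(B(x,R)\cap F)\lesssim\sigma^{s/2-1}\rho^{-s-0.02}\le\rho^{-(1+s/2+0.02)} .
\]
The exponent $1+s/2+0.02$ is less than $1.399$, which proves (i).

\emph{Proof of} (ii). Let $m=n_{i+1}$ with $i$ even and large. Take a word $w$ consisting of $m$ shears and having depth $m$, so that $|g_w|\le3\kappa^m$. The intervals $\beta+\kappa[-1,1]$ tile $[-1,1]$, so we can choose the $\beta$-values in $w$ to make $|e_1+\beta_we_2|\le\kappa^m|e_2|$. Likewise, fix a word $f$ of two fast letters with $|e_1+\beta_fe_2|\le\kappa^2|e_2|$. At most $n_i=o(m)$ letters of $w$ are slow, so
\[
R_0:=\ell_w\kappa^m=10^{-401m+o(m)}.
\]
Choose $N$ with $c^N\asymp\kappa^m$, fix $y\in F$, and consider the $4^N$ points $T_{wufu'}(y)$ with $u,u'\in\{0,1\}^N$. Up to a common translation they are
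\[
\sum_{l=1}^Nu_lA_wA_0^{l-1}e+\sum_{l=1}^Nu'_lA_{w0^Nf}A_0^{l-1}e .
\]
The first sum is $O(R_0)$ because $\varphi_w(e_1,e_2,\pm e_3)=O(\kappa^m)$. The second is $O(\ell_wc^N)=O(R_0)$.

If two points have different $u$, then the third coordinates of their first sums differ by at least $R_0c^{N-1}|e_3|/3$. Those of their second sums differ by at most $\tau R_0c^N|e_3|$. Suppose instead that they have the same $u$ but different $u'$. The numbers $|\varphi_{w0^Nf0^{l-1}}(e)|/|e_3|$ are within $0.02$ of $G=|g_{w0^Nf}|\ge7/9$. So the first coordinates differ by at least
\[
\ell_w\tau^2c^{2N-1}|e_3|\big(G-0.02-\tfrac23(G+0.02)\big)\gtrsim R_0c^N .
\]
Thus the points are more than $r$ apart, for some $r\asymp R_0c^N$.

Let $R$ be a large constant multiple of $R_0$. Then $r=R^{1+1/401+o(1)}\le R^{1+\eps}$, and $B(x,R)$ contains all $4^N$ points whenever $x\in T_{w0^Nf0^N}F$. For such $x$ we get $A_F^\eps(x,R)\ge2s-o(1)>1.5$. The word $w0^Nf0^N$ has length $O(\log(1/R))$, so these $x$ have measure at least $R^{O(1)}$.
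\end{proof}

Conclusions (i) and (ii) also occur in the plane. Take $t_0=-t_1=(0,0,\frac12)$, and let the other translations be $(j/100,0,0)$ for $1\le j\le30$. The images of the closed unit ball are disjoint subsets of it, so the theorem applies, and $F$ lies in the invariant plane $x_2=0$.

Theorem \ref{generic} does not decide what happens for generic translations in the plane, for generic matrices, or for $\eps<\eps_1$. Our next example works for all small $\eps$.

\subsection{A carpet with one displaced rectangle}
Let $N=16^{100}$, $n=2(N+3)$ and $\gamma=\log n/\log3$. For $z\in(0,2)$ consider the maps
\[
T_i(x,y)=\Big(\frac{x+x_i}3,\frac{y+2(i-1)}n\Big),\qquad(x_1,\dots,x_{N+3})=(0,z,2,1,\dots,1).
\]
The rectangles are disjoint, and $F$ projects onto $[0,1]$. For $z=1$ this is a Bedford--McMullen carpet. The Assouad dimension of such carpets without a grid was studied in \cite{FJ}.

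\begin{thm}\label{slid}
Suppose that $p_1\ge1-8^{-100}$. For a residual set of $z$, the limit \eqref{tail} for $A_F^\eps$ does not exist for any $0<\eps<\gamma-1$ and any $\lambda$ with $\log(N/2)<(\lambda-1)\log n<\log N$.
\end{thm}

\begin{proof}
Let $R=n^{-k}$ and $x=\Pi\w$. We show that the probability that $A_F^\eps(x,R)>\lambda$ is $\lesssim4^{-\eps k}$ for infinitely many $k$, and $\gtrsim2^{-\eps k}$ for infinitely many $k$. A string $v$ of $L$ symbols from $\{0,1,2,z\}$ has the interval $\sum_lv_l3^{-l}+[0,3^{-L}]$.

Let $E_L$ be the closed set of $z\in[0,2]$ such that $|\sum_{l\le L}(u_l-v_l)3^{-l}|\le2\cdot3^{-L}$ for some strings $u$ and $v$, where $u$ has at most $L/100$ symbols other than $0$ and $v$ has at most $L/100$ symbols other than $1$. For large $L$ there are fewer than $2^L$ such pairs. Write the sum as $a+bz$, where $a=\sum a_l3^{-l}$ with integers $|a_l|\le2$. For some $l\le0.04L$ we have $a_{l+1}=a_{l+2}=-1$. Then $3^la\in\mathbb Z+[-\frac59,-\frac13]$, so $|a|\ge3^{-0.04L-1}$. The pair can contribute to $E_L$ only if $|b|\ge|a|/4$, and then it contributes measure $O(3^{-0.96L})$. As $3^{0.96}>2$, the measures of the $E_L$ are summable. So for each $k_0$, the open set of $z$ which avoid $\bigcup_{\sqrt k\le L\le k^2}E_L$ for some $k\ge k_0$ is dense. Thus a residual set of $z$ avoid this union for infinitely many $k$. Fix such a $z$ and a large such $k$.

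We have $B(x,R)\cap F\subset T_{\w|k}F$. Let $\xi$ be the first coordinate of $T_{\w|k}^{-1}x$. Let $W_L$ be the number of words in $\D^L$ whose interval is within $3^{-L}$ of $\xi$, and let $L_*=\lfloor(\gamma-1)k\rfloor$. Covering the rectangles of level $k+L$ one at a time gives
\[
N_{n^{-k-L}}(B(x,R)\cap F)\lesssim\begin{cases}n^LW_L,&L\le L_*,\\n^LW_{L_*}\big(\frac{N+3}3\big)^{L-L_*},&L>L_*.\end{cases}
\]
So $A^\eps_F(x,R)>\lambda$ forces $W_L\ge(N/2)^L$ for some $L\in[\eps k,L_*]$. Almost every point lies in the intervals of at most $2^L$ strings, so at most $4\cdot2^L$ strings contribute to $W_L$. A string with $j$ symbols other than $1$ comes from $N^{L-j}$ words. Hence some contributing string has $N^j\le4^{L+1}$, which gives $j\le L/100$. Since $z\notin E_L$, more than $L/100$ of the letters $\w_{k+1},\dots,\w_{k+L}$ have $x_i\ne0$. This has probability at most $2^L8^{-L}$, and summing over $L\ge\eps k$ gives the first bound.

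For a residual set of $z=\sum_{l\ge0}z_l3^{-l}$ there are arbitrarily large $K$ such that the ternary digits $z_l$ equal $1$ for $K\le l\le K^3$. Let $k=K^2$ and $L=\lceil\eps k\rceil$. With probability $\gtrsim2^{-L}$, the letters of $\w$ from position $k+2$ onwards begin with the string $z0^L$. The first coordinate of $T_{\w|k+1}^{-1}x$ then lies in $z/3+[0,3^{-L-1}]$. As $z_L=1$, it lies in the interval of $z_0\dots z_{L-1}$. So the vertical line through $x$ meets at least $N^{L-K}$ rectangles of level $k+1+L$ inside $T_{\w|k+1}[0,1]^2$. They have width at least $R$ and are at least $2r$ apart, where $r=n^{-k-1-L}/2$. Since $F$ projects onto $[0,1]$, we get $N_r(B(x,R)\cap F)\gtrsim N^{L-K}n^L$. Thus $A_F^\eps(x,R)>\lambda$ for large $K$.
\end{proof}

\subsection{A Lalley--Gatzouras carpet}
Finally, we show that disjointness is needed in Theorem \ref{balls}. Let $\mathbf z=z_0z_1\ldots\in\{1,2\}^{\mathbb N}$ and $n_i$ be as in Section \ref{gensec}, and put
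\[
T_1(x,y)=\Big(\frac x2,\frac{y+1}4\Big),\quad T_2(x,y)=\Big(\frac x2,\frac{y+12}{16}\Big),\quad T_3(x,y)=\Big(\frac{x+1}2,\frac y4+\frac{3(1-y_*)}8\Big),
\]
where $(0,y_*)=\Pi(\mathbf z)$. Only the first and third rectangles touch, and $\Pi(13^\infty)=\Pi(3\mathbf z)$.

\begin{thm}\label{touch}
If $p_3\ge1-8^{-10}$ and $\eps\ge3$, then the limit \eqref{tail} for $A_F^\eps$ fails to exist for an interval of $\lambda$, although $A^\eps_\Sigma$ satisfies an LDP.
\end{thm}

\begin{proof}
In \eqref{LGpsi} we have $s=1$, $t>0$, and always $\chi_2(y)\le3$. Let $Z(i)$ be the sum of $b_{i'}^t$ over the column of $i$. Then $Z(3)<1<Z(1)=Z(2)$. Maximising $h(y)-t\chi_2(y)$ for given $\pi y$, and using Lemma \ref{limit}, we find for $R=2^{-k}$ that
\[
A^\eps_\Sigma(\w,R)=\dimB F+\frac1{\eps k\log2}\max\Big\{0,\sum_{n_2(\w,R)<l\le k}\log Z(\w_l)\Big\}+o(1).
\]
Put $b=\log Z(1)/(\eps\log2)$ and take $0.6\,b<\lambda-\dimB F<0.75\,b$. Let $k=n_i^2$. All but $o(k)$ of the first $k$ letters of $\mathbf z$ equal $2$ if $i$ is odd, and equal $1$ if $i$ is even.

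Let $i$ be odd. Then $A^\eps_\Sigma(3\mathbf z,R/4)=\dimB F+0.75\,b+o(1)$. By \eqref{down}, $A^\eps_F(\Pi\w,R)>\lambda$ whenever $\w$ begins with $13^{k+2}$. This has probability $\gtrsim2^{-k}$.

Let $i$ be even. Outside an event of probability at most $4^{-k}$, at most $k/10$ of the first $k$ letters of $\w$ differ from $3$. Take such an $\w$ and suppose that $|\Pi\w'-\Pi\w|<R$. We claim that the number $j$ of twos in $\w'|n_2(\w',R)$ is at most $k/10+o(k)$. This is clear if $\w$ and $\w'$ agree up to position $n_2(\w',R)-C$, for a large constant $C$. Otherwise, after a common prefix $w$ of length at most $k/2$, they use the touching letters $1$ and $3$. By \eqref{carry} in the first coordinate, they then stay in opposite columns up to position $k-O(1)$. By our assumption, $\w$ is in the right column. So $\w$ agrees with $w13^\infty$ up to that position, and $\Pi\w'$ is within $O(R)$ of $\Pi(w3\mathbf z)$. Since the first two rectangles are disjoint, $\w'$ agrees with $w3\mathbf z$ up to position $n_2(\w',R)-O(1)$. This proves the claim.

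Now $k-n_2(\w',R)\le k/2+j$, so \eqref{up} gives $A^\eps_F(\Pi\w,R)\le\dimB F+0.6\,b+o(1)<\lambda$. Hence the probability in \eqref{tail} is at most $4^{-k}$ at these scales.
\end{proof}

\end{document}
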